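\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumerate}
\usepackage[left=1.4in,right=1.4in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\cY}{\mathcal{Y}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\tR}{\widetilde{R}}
\DeclareMathOperator{\GL}{GL}

\title[The BBDVW Conjecture for lower intervals by counting matrices]{The BBDVW Conjecture for lower intervals by counting matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Blundell, Buesing, Davies, Veli\v{c}kovi\'c, and Williamson (BBDVW) conjectured that every hypercube decomposition of a Bruhat interval in the symmetric group yields a recurrence for its Kazhdan--Lusztig polynomial. Barkley and Gaetz proved this for lower intervals $[e,v]$. We give a short new proof of their theorem. The two sides of the recurrence are two evaluations of one sum over block unitriangular matrices with entries in a finite field, and the hypercube map records the Bruhat cell of such a matrix.
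\end{abstract}

\maketitle

\section{Introduction}

The Kazhdan--Lusztig polynomials $P_{u,v}(q)$ \cite{KL} are indexed by pairs of elements of a Coxeter group and, for Weyl groups, describe the local intersection cohomology of Schubert varieties. The Combinatorial Invariance Conjecture of Lusztig and Dyer \cite{Dyer-thesis} asserts that $P_{u,v}$ depends only on the poset $[u,v]$. As an approach to it for the symmetric group, Blundell, Buesing, Davies, Veli\v{c}kovi\'c, and Williamson singled out certain order ideals $I\subseteq[u,v]$, the \emph{hypercube decompositions}. To each they attached polynomials $N_{u,v,I}$ and $Q_{u,v,I}$, whose definitions we recall in Section~\ref{sec:NQ}.

\begin{conjecture}[{\cite[Conjecture 3.8]{BBDVW}}]\label{conj:BBDVW}
For every hypercube decomposition $I$ of an interval $[u,v]\subseteq S_n$,
\[ q^{\ell(u,v)}P_{u,v}(q^{-1})-P_{u,v}(q)=N_{u,v,I}+Q_{u,v,I}. \]
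\end{conjecture}

They proved the formula for one \emph{standard} decomposition of each interval using intersection cohomology, and Gurevich and Wang \cite{GW} reproved that case in the Hecke algebra. Related recurrences for $\tR$-polynomials are studied in \cite{BG-elementary,EM,Zannoni}. A proof of combinatorial invariance for all Coxeter groups has recently been announced \cite{OpenAI}. Invariance does not by itself give the recurrence for an arbitrary decomposition, and to our knowledge Conjecture~\ref{conj:BBDVW} remains open. The purpose of this article is to give a simpler proof of the following case, in which $u$ is the identity $e$.

\begin{theorem}[Barkley--Gaetz {\cite[Theorem 1.3]{BG}}]\label{thm:main}
For every $v\in S_n$ and every hypercube decomposition $I$ of $[e,v]$,
\[ q^{\ell(e,v)}P_{e,v}(q^{-1})-P_{e,v}(q)=N_{e,v,I}+Q_{e,v,I}. \]
\end{theorem}

The proof in \cite{BG}, which is the only one we know of, introduces relative $\tR$-polynomials and evaluates them using reflection orders and a bijection between paths and antichains from \cite{BG-elementary}. This requires three further conditions on $I$: strongness, the numerical criterion, and property~(E). These are then verified for lower intervals, the first two through a study of diagrams called caravans.

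We replace all of this with linear algebra over a finite field $\FF_q$. The ideal $I$ is the intersection of $[e,v]$ with a parabolic subgroup $W_J$. Let $U\subseteq\GL_n(\FF_q)$ be the corresponding group of block lower unitriangular matrices, and write $w(g)$ for the permutation indexing the Bruhat cell of a matrix $g$. Let $\cY$ be the set of transpositions in $[e,v]\setminus I$, and let $\theta$ be the \emph{hypercube map}, which sends subsets of $\cY$ to elements of $[e,v]$.

\begin{theorem}\label{thm:cells}
Let $I$ be a hypercube decomposition of $[e,v]$, and put $Z=\{g\in U\mid w(g)\le v\}$. Then $g\mapsto(g_{ji})_{(i\:j)\in\cY}$ is a bijection $Z\to\FF_q^{\cY}$, and every $g\in Z$ satisfies
\[ w(g)=\theta\bigl(\{(i\:j)\in\cY\mid g_{ji}\neq0\}\bigr). \]
\end{theorem}

Theorem~\ref{thm:main} follows by computing $\sum_{g\in U}P_{w(g),v}(q)$ twice: once from Theorem~\ref{thm:cells}, and once from the fact that $R$-polynomials count flags.

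Several ingredients have precedents. The idea of identifying $\theta$ with a map defined by the vanishing of coordinates comes from the treatment of the standard decomposition in \cite{BBDVW}. Proposition~\ref{prop:count} is a point-counting form of the parabolic recursion of \cite[Theorem 1.2]{GW}. Lemma~\ref{lem:injective} is an elementary counterpart of the description of tangent spaces to Schubert varieties in \cite{LS}. The rewriting of $N_{e,v,I}$ in Section~\ref{sec:restate} is from \cite[\S3.1]{BG}. Lemmas~\ref{lem:parabolic}, \ref{lem:walls}, and~\ref{lem:product} are versions of facts in \cite[\S4]{BG}, and for the last two we condense the arguments given there. We prove all of these statements in full, assuming only the classical results recalled in Section~\ref{sec:prelim}.

\subsection*{Outline}
Section~\ref{sec:prelim} contains background and definitions. In Section~\ref{sec:count} we restate the BBDVW formula and identify one side of it with a sum over $U$. In Section~\ref{sec:lower} we prove Theorem~\ref{thm:cells}, which identifies the other side, and deduce Theorem~\ref{thm:main}.

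\section{Preliminaries}\label{sec:prelim}

Our reference for Coxeter groups is \cite{BB}.

\subsection{Bruhat order}
Write $[k]=\{1,\dots,k\}$ and $s_k=(k\:k{+}1)$. Transpositions $(i\:j)$ are always written with $i<j$. Let $\ell$ be the length function of $S_n$, and put $\ell(u,v)=\ell(v)-\ell(u)$. Two permutations are \emph{adjacent} if they differ by multiplication by a transposition. The \emph{Bruhat graph} has an edge $x\to y$ when $x$ and $y$ are adjacent and $\ell(x)<\ell(y)$, and its transitive closure is the \emph{Bruhat order} $\le$. We use the following standard facts \cite[Chapter 2]{BB}.
\begin{itemize}
\item Inversion preserves length and Bruhat order.
\item Intervals of length two have four elements.
\item The relation $s_k\le w$ holds exactly when $s_k$ occurs in a reduced word for $w$, that is, when $w([k])\ne[k]$.
\item A concatenation of reduced words in pairwise disjoint sets of simple reflections is reduced.
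\end{itemize}

Put $m_i(w)=\max\{w(1),\dots,w(i)\}$.

\begin{lemma}\label{lem:transpositions}
If $y\le w$ then $m_i(y)\le m_i(w)$. Moreover, $(i\:j)\le w$ if and only if $m_i(w)\ge j$ and $m_i(w^{-1})\ge j$. In particular, $(i'\:j')\le(i\:j)$ if and only if $i\le i'<j'\le j$.
\end{lemma}

\begin{proof}
Let $w[a,b]=\#\{c\le a\mid w(c)\ge b\}$. By \cite[Theorem 2.1.5]{BB}, $y\le w$ if and only if $y[a,b]\le w[a,b]$ for all $a,b$. This gives the first claim, and hence the forward direction of the second. For the converse, note that $(i\:j)[a,b]-e[a,b]$ is $1$ if $i\le a<j$ and $i<b\le j$, and is $0$ otherwise. For such $a,b$, the difference $w[a,b]-e[a,b]$ equals $\#\{c\le a\mid w(c)\ge b\}$ if $a<b$, and $\#\{c>a\mid w(c)<b\}$ if $a\ge b$. The two hypotheses make these numbers positive.
\end{proof}

Let $H\subseteq S_n$ be the group of permutations of some $m$-element subset of $[n]$. We name its elements by their patterns in $S_m$. Since $x\to x\cdot(i\:j)$ exactly when $x(i)<x(j)$, the subgraph induced on $H$ is the Bruhat graph of $S_m$. We also need a special case of \cite[Lemma 3.1]{Dyer-graph}.

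\begin{lemma}\label{lem:neighbors}
Let $x\ne x'$ be permutations.
\begin{enumerate}[(a)]
\item If $x,x'$ lie in a subgroup $H$ as above, then so does every permutation adjacent to both.
\item If $r_1,r_2,r_3$ are distinct transpositions and each $r_ax$ is adjacent to $x'$, then $r_1,r_2,r_3$ are the three transpositions of a three-element set.
\end{enumerate}
\end{lemma}

\begin{proof}
If $r$ is a transposition and $rx$ is adjacent to $x'$, then $x'x^{-1}=r'r$ for a transposition $r'\neq r$. So either $x'x^{-1}$ is a product of two disjoint transpositions, one of which is $r$, or it is a $3$-cycle moving both points moved by $r$. Both claims follow.
\end{proof}

\subsection{Kazhdan--Lusztig polynomials}
The polynomials $P_{x,y}$ and $R_{x,y}$ of \cite{KL} equal $1$ when $x=y$ and vanish unless $x\le y$. By \cite[(2.2.a) and Lemma 2.1]{KL} they satisfy
\begin{gather}
q^{\ell(x,v)}P_{x,v}(q^{-1})=\sum_{y}R_{x,y}(q)P_{y,v}(q),\label{eq:KL}\\
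\sum_{x}q^{\ell(x)}R_{e,x}(q^{-1})R_{x,y}(q)=\delta_{e,y}.\label{eq:inversion}
\end{gather}

Now let $q$ be a prime power, and let $B$ and $B^-$ be the upper and lower triangular subgroups of $\GL_n(\FF_q)$. We identify $w\in S_n$ with the matrix sending $e_i$ to $e_{w(i)}$. By the Bruhat decomposition, each $g\in\GL_n(\FF_q)$ lies in $Bw(g)B$ for a unique $w(g)\in S_n$, and $BxB\cdot ByB=BxyB$ whenever $\ell(xy)=\ell(x)+\ell(y)$. Finally, by \cite[Lemmas A3 and A4]{KL} (see also \cite{Deodhar}),
\begin{equation}\label{eq:flags}
R_{x,y}(q)=\#\{hB\in B^-xB/B\mid w(h)=y\}.
\end{equation}

\subsection{Hypercube decompositions}
We follow the conventions of \cite{BG}. Let $Y$ be a set of permutations with $x\to y$ for all $y\in Y$. A \emph{hypercube spanned by $Y$} with bottom $x$ is an injective map $h$ from the subsets of $Y$ to $S_n$ such that $h(\varnothing)=x$, $h(\{y\})=y$ for $y\in Y$, and $h(A)\to h(A\cup\{y\})$ for $y\in Y\setminus A$. Its \emph{top} is $h(Y)$ and its \emph{dimension} is $|Y|$. A \emph{diamond} is a hypercube of dimension two.

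\begin{definition}[\cite{BBDVW}]
Let $I=[u,z]$ with $z\in[u,v]$, and for $x\in I$ put $\cY_x=\{y\in[u,v]\setminus I\mid x\to y\}$. Then $I$ is a \emph{hypercube decomposition} of $[u,v]$ if:
\begin{enumerate}[(i)]
\item whenever three vertices of a diamond in $[u,v]$ lie in $I$, so does the fourth;
\item for each $x\in I$, each antichain in $\cY_x$ spans exactly one hypercube in $[u,v]$ with bottom $x$.
\end{enumerate}
The \emph{hypercube map} $\theta$ sends $Y\subseteq\cY_u$ to the top of the hypercube with bottom $u$ spanned by the maximal elements of $Y$.
\end{definition}

By uniqueness, the hypercube spanned by an antichain $Y\subseteq\cY_u$ is the map $A\mapsto\theta(A)$ on subsets of $Y$.

\subsection{BBDVW polynomials}\label{sec:NQ}
Put $I'=I\setminus\{u\}$. By unitriangularity there are unique polynomials $\gamma_y$, for $y\in I'$, such that $P_{x,v}=\sum_{y\in I'}\gamma_yP_{x,y}$ for all $x\in I'$. In the normalization of \cite{BG},
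\begin{align*}
N_{u,v,I}&=\sum_{y\in I'}\gamma_y\bigl(q^{\ell(u,y)}P_{u,y}(q^{-1})-P_{u,y}(q)\bigr),\\
Q_{u,v,I}&=-q^{\ell(u,v)}\sum_{\varnothing\ne Y\subseteq\cY_u}(q^{-1}-1)^{|Y|}P_{\theta(Y),v}(q^{-1}).
\end{align*}

\section{A point-counting formula}\label{sec:count}

\subsection{Restating the BBDVW formula}\label{sec:restate}
Let $I$ be a hypercube decomposition of $[e,v]$, and write $\cY=\cY_e$. Since $I$ is an order ideal, \eqref{eq:KL} gives
\[ N_{e,v,I}=\sum_{y\in I'}\gamma_y\sum_{x\in I'}R_{e,x}P_{x,y}=\sum_{x\in I'}R_{e,x}P_{x,v}. \]
In the identity of Theorem~\ref{thm:main}, the term $P_{e,v}(q)$ supplies the missing summand $x=e$ of this sum, and $q^{\ell(v)}P_{e,v}(q^{-1})$ supplies the missing summand $Y=\varnothing$ of $-Q_{e,v,I}$. After replacing $q$ by $q^{-1}$ and multiplying by $q^{\ell(v)}$, the identity becomes
\begin{equation}\label{eq:goal}
\sum_{Y\subseteq\cY}(q-1)^{|Y|}P_{\theta(Y),v}(q)=q^{\ell(v)}\sum_{x\in I}R_{e,x}(q^{-1})P_{x,v}(q^{-1}).
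\end{equation}
Both sides are Laurent polynomials, so it suffices to prove \eqref{eq:goal} when $q$ is a prime power.

\subsection{Summing over block unitriangular matrices}
For the rest of this section, $v\in S_n$ and the set $J$ of simple reflections are arbitrary. Call $k\in[n-1]$ a \emph{wall} if $s_k\notin J$, and say that $(i\:j)$ \emph{crosses} $k$ if $i\le k<j$. The walls cut $[n]$ into \emph{blocks}, and the subgroup $W_J$ generated by $J$ consists of the permutations preserving each block. Let $L\subseteq\GL_n(\FF_q)$ be the group of block diagonal matrices. Let $U$ be the group of block lower triangular matrices whose diagonal blocks are identity matrices.

\begin{proposition}\label{prop:count}
We have
\[ \sum_{g\in U}P_{w(g),v}(q)=q^{\ell(v)}\sum_{x\in W_J}R_{e,x}(q^{-1})P_{x,v}(q^{-1}). \]
\end{proposition}

\begin{proof}
Put $B_L=B\cap L$ and $B_L^-=B^-\cap L$. For $l\in L$ define
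\[ F(l)=\sum_{g\in U}P_{w(gl),v}(q). \]
Since $B_L$ normalizes $U$, the function $F$ is constant on double cosets of $B_L$. Hence $F(l)=F(w(l))$, where $w(l)\in W_J$.

Fix $x\in W_J$. We have $B^-=UB_L^-$, and the only block upper triangular element of $U$ is $1$. So each element of $B^-xB/B$ equals $glB$ for a unique $g\in U$ and a unique $lB_L\in B_L^-xB_L/B_L$. If $w(gl)\in W_J$, then $gl$ is block upper triangular and so $g=1$. Thus \eqref{eq:flags} shows that, for $y\in W_J$, exactly $R_{x,y}(q)$ of the cosets $lB_L$ have $w(l)=y$. Using \eqref{eq:KL} and \eqref{eq:flags} for the first equality, we obtain
\[ q^{\ell(x,v)}P_{x,v}(q^{-1})=\sum_{hB\in B^-xB/B}P_{w(h),v}(q)=\sum_{y\in W_J}R_{x,y}(q)F(y). \]
Multiply by $q^{\ell(x)}R_{e,x}(q^{-1})$ and sum over $x\in W_J$. Since $W_J$ is an order ideal, \eqref{eq:inversion} reduces the right side to $F(e)$.
\end{proof}

\subsection{Coordinates}
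Only matrices in $Z=\{g\in U\mid w(g)\le v\}$ contribute to the sum in Proposition~\ref{prop:count}.

\begin{lemma}\label{lem:injective}
A matrix $g\in Z$ is determined by its entries $g_{ji}$ for those transpositions $(i\:j)\le v$ which cross a wall.
\end{lemma}

\begin{proof}
Column $i$ of any matrix in $ByB$ lies in the span of $e_1,\dots,e_{m_i(y)}$. So, by Lemma~\ref{lem:transpositions}, for $g\in Z$ we have
\[ g_{ji}\ne0\implies m_i(v)\ge j,\qquad (g^{-1})_{ji}\ne0\implies m_i(v^{-1})\ge j. \]
Let $g\ne h$ be in $Z$, and choose $i<j$ with $g_{ji}\ne h_{ji}$ and $j-i$ minimal. Then $(i\:j)$ crosses a wall, since $g,h\in U$. By minimality, the $(j,i)$ entry of
\[ h^{-1}-g^{-1}=h^{-1}(g-h)g^{-1} \]
is $g_{ji}-h_{ji}\ne0$. Thus one of $g,h$ has a nonzero $(j,i)$ entry, and so does one of $g^{-1},h^{-1}$. Therefore $(i\:j)\le v$ by Lemma~\ref{lem:transpositions}.
\end{proof}

\section{Hypercube decompositions of lower intervals}\label{sec:lower}

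Fix a hypercube decomposition $I$ of $[e,v]$, and let $J$ be the set of simple reflections in $I$.

\subsection{Walls}

\begin{lemma}\label{lem:parabolic}
We have $I=[e,v]\cap W_J$. Hence $\cY$ is the set of transpositions $t\le v$ which cross a wall.
\end{lemma}

\begin{proof}
Since $I$ is an order ideal, $I\subseteq W_J$. Conversely, we show that each $x\in[e,v]\cap W_J$ lies in $I$ by induction on $\ell(x)$. This is clear if $\ell(x)\le1$. Otherwise $x$ is the top of an interval of length two. This interval is a diamond whose other vertices lie in $I$ by induction, so $x\in I$.
\end{proof}

\begin{lemma}\label{lem:S4}
If a hypercube of dimension four in $S_4$ has bottom $x\ne e$, then $\ell(x)=1$ and its top is $4231$.
\end{lemma}

\begin{proof}
Let $w$ be the top. Each edge raises length by an odd amount and $\ell(x,w)\le5$, so each edge raises length by one. Hence $\ell(w)=\ell(x)+4\ge5$, and $w$ covers at least four elements. The elements of length at least five are $3421$, $4312$, $4321$, and $4231$, and each of the first three covers only three elements.
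\end{proof}

\begin{lemma}\label{lem:walls}
Let $(i\:j)\in\cY$ cross the wall $k$.
\begin{enumerate}[(a)]
\item It crosses no other wall.
\item Either $i=k$ or $j=k+1$.
\item If $(i'\:j')\in\cY$ crosses a wall $k'>k$, then $j\le i'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $(i\:j)$ crosses two walls, let $m$ be the larger one. Then $t=(i\:m)$ and $t'=(m\:j)$ are incomparable elements of $\cY$. They span two diamonds with bottom $e$, whose tops $tt'$ and $t't$ both lie below $(i\:j)\le v$. This contradicts uniqueness.

For (b) and (c) we work in the group $H\cong S_4$ of permutations of four integers. By Lemma~\ref{lem:neighbors}(a) and induction, a hypercube lies in $H$ as soon as its bottom and its spanning set do.

(b) Suppose that $i<k$ and $j>k+1$, and let $H$ permute $\{k-1,k,k+1,k+2\}$. Then $4231\le(i\:j)\le v$. The element $x=2143$ has edges to
\[ 2341,\quad 2413,\quad 3142,\quad 4123, \]
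all of which lie below $4231$. By (a), $k-1$ and $k+1$ are not walls, so $x\in I$. The four listed elements have equal length and do not preserve $[k]$, so they form an antichain in $\cY_x$. The hypercube they span contradicts Lemma~\ref{lem:S4}, because $\ell(x)=2$.

(c) Suppose that $i'<j$. By (a) we have $i\le k<i'<j\le k'<j'$, and $(i'\:j)$ crosses no wall. Let $H$ permute $\{i,i',j,j'\}$, and put $x=(i'\:j)=1324$. We have edges
\[ x\to3124,\,2314\to3214=(i\:j),\qquad x\to1342,\,1423\to1432=(i'\:j'). \]
So $x\in I$, and the four middle elements lie below $v$. Each of the two pairs consists of distinct, mutually inverse elements, which have equal length and so are incomparable. The first pair lies above $s_k$ but not $s_{k'}$, and the second lies above $s_{k'}$ but not $s_k$. Thus the four elements form an antichain in $\cY_x$. By Lemma~\ref{lem:S4}, the hypercube they span has top $4231=(i\:j')$, which therefore lies below $v$. It crosses both $k$ and $k'$, contradicting (a).
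\end{proof}

\subsection{The hypercube map}
For $Y\subseteq\cY$ and a wall $k$, let $Y_k$ be the set of elements of $Y$ crossing $k$. By Lemma~\ref{lem:walls}(a), these sets partition $Y$, and comparable elements lie in the same part.

\begin{lemma}\label{lem:product}
Let $M\subseteq\cY$ be an antichain. Each $M_k$ consists of pairwise disjoint transpositions. If $y_k$ denotes their product, then $\theta(M)=\prod_ky_k$ for some ordering of the walls.
\end{lemma}

\begin{proof}
Let $t\ne t'$ be in $M$. If they are disjoint, then the only elements adjacent to both are $e$ and $tt'$, so $\theta(\{t,t'\})=tt'=t't$. Otherwise, being incomparable, they have the form $(i\:m)$ and $(m\:j)$, and $\theta(\{t,t'\})$ is $tt'$ or $t't$ by Lemma~\ref{lem:neighbors}(a). In this case they cross different walls, which proves the first claim.

These two walls are consecutive, by Lemma~\ref{lem:walls}(a). They determine $m$, by Lemma~\ref{lem:walls}(c), and hence they determine the pair $t,t'$. So two walls carry at most one noncommuting pair, and none unless they are consecutive. Go through the walls from left to right, placing each one either before or after all the earlier ones so that this pair, if it exists, appears in the order given by $\theta(\{t,t'\})$. For $A\subseteq M$, let $p(A)$ be the product of the elements of $A$ in the resulting order. Then $p(A)=\theta(A)$ when $|A|\le2$.

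We prove that $p(A)=\theta(A)$ for all $A$ by induction on $|A|$. Let $t_1,t_2,t_3$ be the first three factors of $p(A)$, and put
\[ r_1=t_1,\qquad r_2=t_1t_2t_1,\qquad r_3=t_1t_2t_3t_2t_1. \]
The elements $r_ap(A)=p(A\setminus\{t_a\})=\theta(A\setminus\{t_a\})$ are distinct and adjacent to $\theta(A)$. If $p(A)\ne\theta(A)$, then $r_1,r_2,r_3$ are the three transpositions of a three-element set, by Lemma~\ref{lem:neighbors}(b). The same is then true of $t_1,t_2,t_3$, since they generate the same group. But then two of them are comparable, a contradiction.
\end{proof}

\subsection{Proof of the main theorems}

\begin{proof}[Proof of Theorem~\ref{thm:cells}]
The map $Z\to\FF_q^{\cY}$ is injective by Lemmas~\ref{lem:injective} and~\ref{lem:parabolic}. Let $c\in\FF_q^{\cY}$, and put $Y=\{(i\:j)\in\cY\mid c_{ij}\ne0\}$. Since $\theta(Y)\le v$, it suffices to find $g\in U$ with $w(g)=\theta(Y)$ and $g_{ji}=c_{ij}$ for all $(i\:j)\in\cY$.

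Let $M$ be the set of maximal elements of $Y$, so that $M_k$ is the set of maximal elements of $Y_k$. Take the elements $y_k$ and the ordering of the walls from Lemma~\ref{lem:product}. With $E_{ji}$ denoting a matrix unit, define
\[ g_k=1+\sum_{(i\:j)\in Y_k}c_{ij}E_{ji},\qquad g=\prod_kg_k\in U, \]
where the product is taken in that order. On expanding it, a term involving two or more matrix units contributes only to positions $(j,i)$ for which $(i\:j)$ crosses two or more walls. By Lemma~\ref{lem:walls}(a), it follows that $g_{ji}=c_{ij}$ for all $(i\:j)\in\cY$.

Next we show that $w(g_k)=y_k$. Write $g_k=\left(\begin{smallmatrix}1&0\\C&1\end{smallmatrix}\right)$, with diagonal blocks of sizes $k$ and $n-k$. Conjugating by elements of $B$, we may add a multiple of a column of $C$ to a later column, or of a row of $C$ to an earlier row. By Lemma~\ref{lem:walls}(b), the nonzero entries of $C$ lie in its first row and last column. If some nonzero entry lies outside the last column, use the leftmost one to clear the rest of the first row. If some nonzero entry lies outside the first row, use the lowest one to clear the rest of the last column. The surviving entries are exactly those indexed by $M_k$. So $g_k$ is $B$-conjugate to
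\[ 1+\sum_{(i\:j)\in M_k}c_{ij}E_{ji}. \]
The pairs $\{i,j\}$ in this sum are disjoint. Applying to each of them the identity
\[ \begin{pmatrix}1&0\\a&1\end{pmatrix}=\begin{pmatrix}-a^{-1}&1\\0&a\end{pmatrix}\begin{pmatrix}0&1\\1&0\end{pmatrix}\begin{pmatrix}1&a^{-1}\\0&1\end{pmatrix}\qquad(a\ne0) \]
gives $w(g_k)=y_k$.

Finally, by Lemma~\ref{lem:walls}(c), reduced words for the different $y_k$ use disjoint sets of simple reflections. Their lengths therefore add, and
\[ w(g)=\prod_ky_k=\theta(M)=\theta(Y).\qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $q$ be a prime power. For each $Y\subseteq\cY$, there are $(q-1)^{|Y|}$ vectors in $\FF_q^{\cY}$ whose nonzero coordinates are exactly those in $Y$. By Theorem~\ref{thm:cells}, the left side of \eqref{eq:goal} therefore equals $\sum_{g\in U}P_{w(g),v}(q)$. By Proposition~\ref{prop:count} and Lemma~\ref{lem:parabolic}, so does the right side.
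\end{proof}

\begin{example}
Let $v=3412$ and $I=[e,2143]$. The only wall is $2$, and $\cY=\{(2\:3),(1\:3),(2\:4)\}$. The set $Z$ consists of the $q^3$ matrices in $U$ with $g_{41}=0$. The $q$ matrices with $g_{31}=g_{42}=0$ have $w(g)\le s_2$ and $P_{w(g),v}=1+q$, and all the others have $P_{w(g),v}=1$. So the left side of \eqref{eq:goal} is $q^3+q^2$. The right side is
\[ q^4\bigl((1+q^{-1})+2(q^{-1}-1)+(q^{-1}-1)^2\bigr)=q^3+q^2. \]
\end{example}

\end{document}
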